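\documentclass[12pt]{amsart}

\calclayout
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremm}{Theorem}[section]
\newtheorem{proposition}[theoremm]{Proposition}
\newtheorem{lemma}[theoremm]{Lemma}
\newtheorem{condition}[theoremm]{Condition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\R}{R}

\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lep}{{|\log\ep|}}
\newcommand{\ga}{\Gamma}
\newcommand{\tga}{{\widetilde\Gamma}}
\newcommand{\RR}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\NN}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bu}{\mathbf u}
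\newcommand{\bA}{\mathbf A}
\newcommand{\pr}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\title[Bounded vorticity via a logarithmic test field]{Bounded vorticity for the 3D Ginzburg--Landau model via a logarithmic test field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Rom\'an, Sandier, and Serfaty on the three-dimensional Ginzburg--Landau model. It states that, if the isoflux problem has a nondegenerate maximizer and the applied field exceeds the first critical field by at most $O(\log\lep)$, then low energy configurations have a bounded number of vortex lines, all close to that maximizer. We replace the slicing, the degree count, and the lower bounds on annuli of the original argument by the Cauchy--Schwarz inequality, applied with one explicit test field. The resulting rates are slightly better. An appendix derives the three-dimensional vortex approximation used in both proofs, in the form needed here, from the planar Jacobian estimate.
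\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup and problem}
Let $\Omega\subset\RR^3$ be a smooth, bounded, simply connected domain. The Ginzburg--Landau energy of a superconductor occupying $\Omega$ is
$$
GL_\ep(u,A)=\frac12\int_\Omega|\nabla_Au|^2+\frac1{2\ep^2}(1-|u|^2)^2+\frac12\int_{\RR^3}|\curl A-H_\ex|^2,
$$
where $u:\Omega\to\C$ is the order parameter, $A:\RR^3\to\RR^3$ is the magnetic potential, $\nabla_A=\nabla-iA$, and $\ep>0$ is small. The applied field $H_\ex=h_\ex H_{0,\ex}$ has a fixed divergence-free profile $H_{0,\ex}\in L^2_\loc(\RR^3,\RR^3)$ and an intensity $h_\ex\ge0$. We write $H_\ex=\curl A_\ex$ with $A_\ex\in H^1_\loc$. Configurations are taken in $H^1(\Omega,\C)\times[A_\ex+H_{\curl}]$, where $H_{\curl}$ consists of the fields in $H^1_\loc(\RR^3,\RR^3)$ with square integrable curl.

The energy density and the free energy are
\begin{gather*}
e_\ep(u,A)=\frac12|\nabla_Au|^2+\frac1{4\ep^2}(1-|u|^2)^2+\frac12|\curl A|^2,\\
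F_\ep(u,A)=\int_\Omega e_\ep(u,A)+\frac12\int_{\RR^3\setminus\Omega}|\curl A|^2.
\end{gather*}
With $(\cdot,\cdot)$ the real scalar product of $\C$, the current and the vorticity are
$$
j(u,A)=(iu,\nabla_Au),\qquad \mu(u,A)=\curl\big(j(u,A)+A\big).
$$
These four quantities are invariant under the gauge changes $(u,A)\mapsto(ue^{i\Phi},A+\nabla\Phi)$.

The reference configuration is the Meissner state $(e^{ih_\ex\phi_0},h_\ex A_0)$ of \cite{Rom2}, which minimizes $GL_\ep$ among configurations with $|u|=1$. Its energy is denoted by $h_\ex^2J_0$. It determines a vector field $B_0$ through
$$
A_0=\curl B_0+\nabla\phi_0,\quad \diver B_0=0\quad\text{in }\Omega,\qquad B_0\times\vec\nu=0\quad\text{on }\partial\Omega,
$$
where $\vec\nu$ is the outer unit normal.

Vortex lines lower the energy once $h_\ex$ passes the first critical field $H_{c_1}$, which is of order $\lep$. This threshold was studied by Alama, Bronsard, and Montero \cite{AlaBroMon} in a ball, and by Baldo, Jerrard, Orlandi, and Soner \cite{BalJerOrlSon2} and Rom\'an \cite{Rom2} in general domains. The problem here is to bound the number of vortices just above it. In two dimensions this was done by Sandier and Serfaty \cite{SanSer}, see also \cite[Chapter 9]{SanSerBook}. The three-dimensional result is the main theorem of Rom\'an, Sandier, and Serfaty \cite{RSS1}, and their later derivation of the interaction energy of the lines \cite{RSS2} relies on it. Our purpose is to give a simpler proof of that theorem.

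\subsection{The isoflux problem}
We keep the framework of \cite{RSS1}. Let $\NN$ be the set of normal $1$-currents in $\overline\Omega$ whose boundary lies on $\partial\Omega$, and let $|\ga|$ denote the mass. The subset $X\subset\NN$ consists of the simple oriented Lipschitz curves which are closed or have both ends on $\partial\Omega$. Let $C_T^{0,1}$ be the space of Lipschitz vector fields $B$ on $\overline\Omega$ with $B\times\vec\nu=0$ on $\partial\Omega$, normed by $\|B\|_{C^{0,1}}=\|B\|_\infty+\mathrm{Lip}(B)$. We write $\pr{B,\ga}$ for the circulation of $B$ along $\ga$, and $\|\cdot\|_*$ for the norm dual to that of $C_T^{0,1}$. Thus $\|\ga\|_*\le|\ga|$. The vorticity acts on $B\in C^{0,1}_T$ by integration, and the boundary condition gives
\begin{equation}\label{ibp}
\pr{B,\mu(u,A)}=\int_\Omega\big(j(u,A)+A\big)\cdot\curl B=\int_\Omega j(u,A)\cdot\curl B+\curl A\cdot B.
\end{equation}

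As in \cite{RSS1}, the field $B_0$ is taken to belong to $C_T^{0,1}$. The isoflux problem asks for the maximum over $\NN$ of
$$
\R(\ga)=\frac{\pr{B_0,\ga}}{|\ga|}.
$$

\begin{condition}[Nondegeneracy, \cite{RSS1}]\label{nondeg}
Exactly one curve $\ga_0\in X$ satisfies $\R(\ga_0)=\sup_\NN\R$, and for some $C_0,N>0$,
\begin{equation}\label{cond}
\R(\ga_0)-\R(\ga)\ge C_0\min\left(\|\ga-\ga_0\|_*^N,1\right)\quad\text{for all }\ga\in X.
\end{equation}
\end{condition}

We set $\R_0=\R(\ga_0)$. This number is positive, since reversing a curve changes the sign of its ratio and the maximizer is unique. To leading order, the first critical field is
$$
H_{c_1}^0=\frac{\lep}{2\R_0}.
$$

\subsection{Main result on Ginzburg--Landau}

\begin{theorem}\label{main}
Suppose that Condition \ref{nondeg} is satisfied, and let $K>0$. There are $\ep_0,C>0$, depending only on $\Omega$, $B_0$, and $K$, with the following property. Let $\ep<\ep_0$ and $0\le h_\ex<H_{c_1}^0+K\log\lep$, and let $(\bu,\bA)\in H^1(\Omega,\C)\times[A_\ex+H_{\curl}]$ satisfy $GL_\ep(\bu,\bA)\le h_\ex^2J_0$. Set $u=e^{-ih_\ex\phi_0}\bu$ and $A=\bA-h_\ex A_0$. Then one can find $\ga_1,\dots,\ga_{N_0}\in X$ with $N_0\le C$, and $\tga\in\NN$, such that
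\begin{enumerate}[leftmargin=*,font=\normalfont,itemsep=4pt]
\item $\R(\ga_0)-\R(\ga_i)\le C\dfrac{\log\lep}{\lep}$ for $1\le i\le N_0$;
\item $\|\ga_i-\ga_0\|_*+\big||\ga_i|-|\ga_0|\big|\le C\left(\dfrac{\log\lep}{\lep}\right)^{1/N}$ for $1\le i\le N_0$;
\item $\tga$ is a finite sum of curves of $X$, and $|\tga|\le C\dfrac{\log\lep}{\lep}$;
\item $\displaystyle\Big\|\mu(u,A)-2\pi\sum_{i=1}^{N_0}\ga_i-2\pi\tga\Big\|_*\le C\lep^{-2}$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 3]{RSS1} for every value of its parameter $\alpha\in(0,1)$. There, the denominators in (2) and (3) are $\lep^\alpha$ and $\lep^{1-\alpha}$ respectively.

Both proofs start from the energy splitting of \cite{Rom2} and the vortex approximation of \cite{Rom}. If $M$ is the total length of the vortex lines, these show that the energy outside the vortex cores is $O((M+1)\log\lep)$. The difficulty is to show that this energy grows like $M^2\log\lep$.

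In \cite{RSS1}, the nearly optimal lines are first confined to a thin tube around $\ga_0$. A neighborhood of $\ga_0$, which is taken of class $C^2$, is then sliced by normal discs, and four families of bad slices are removed. On the remaining slices one selects circles which avoid the cores, estimates the degree on them in the presence of the other lines, and applies the lower bounds on annuli of \cite{SanSer}. The argument is then run again with a second threshold for near optimality.

We use instead the fact that a curve in $\RR^3$ has zero capacity. For $\rho$ a small negative power of $\lep$, consider
\begin{equation}\label{Brho}
B_\rho(x)=\frac{\log\big(\dist(x,\ga_0)+\rho\big)}{\log\rho}\,B_0(x).
\end{equation}
This field inherits the boundary condition of $B_0$ and coincides with $B_0$ on $\ga_0$. By \eqref{cond}, its total circulation along the vortex lines is therefore of order $M$. But its $H^1$ norm is only $O((\log\lep)^{-1/2})$, so \eqref{ibp} and the Cauchy--Schwarz inequality give the quadratic lower bound. No slice or degree enters this argument, and only the finite length of $\ga_0$ is used.

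The logarithmic cutoff is classical. The idea of adding the energy of the cores to the $L^2$ norm of the current outside them is familiar from the mean-field theory \cite{JerSon2,SanSerBook,BalJerOrlSon1}, and duality is used in \cite{BalJerOrlSon2} to identify $H_{c_1}$. Our contribution is to observe that testing with \eqref{Brho} is precise enough at the order $\log\lep$.

The vortex approximation is quoted from \cite{Rom} in \cite{RSS1}. A reader who grants it needs only Sections \ref{secisoflux} and \ref{secbounded}. So that no part of the work is left inside that citation, we also prove the version that we use. Beyond textbook material, the paper then depends only on the planar Jacobian estimate of \cite{JerSon} and the duality formula for minimal connections of \cite{BreCorLie}.

\bigskip\noindent
{\bf Plan of the paper.} Section \ref{secisoflux} establishes the properties of $B_\rho$. Section \ref{secbounded} contains the proof of Theorem \ref{main}. The vortex approximation is proved in Appendix \ref{appendix}.

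\section{A test field for the isoflux problem}\label{secisoflux}

In this section, constants depend only on $\Omega$ and $B_0$. We define the deficit of a curve $\ga\in X$ by
$$
D(\ga)=\R_0|\ga|-\pr{B_0,\ga}.
$$
Since $|\R(\ga)|\le\R_0$, and by \eqref{cond}, we have
\begin{equation}\label{deficit}
C_0|\ga|\min\left(\|\ga-\ga_0\|_*^N,1\right)\le D(\ga)\le2\R_0|\ga|.
\end{equation}
We also set $\sigma=\frac12\|\ga_0\|_*>0$. As $\|\ga\|_*\le|\ga|$, the triangle inequality gives
\begin{equation}\label{dichotomy}
|\ga|+\|\ga-\ga_0\|_*\ge2\sigma.
\end{equation}

\begin{lemma}\label{lem:N}
The exponent in Condition \ref{nondeg} satisfies $N\ge1$.
\end{lemma}

\begin{proof}
The part of $\ga_0$ lying on $\partial\Omega$ does not contribute to $\pr{B_0,\ga_0}>0$. Hence, after relabeling the axes, there is $\chi\in C_c^\infty(\Omega)$ with $\int_{\ga_0}\chi\,dx_2\ne0$. For small $t$, let $\ga_t\in X$ be the image of $\ga_0$ under the diffeomorphism $x\mapsto x+t\chi(x)e_1$. Since $B_0$ is Lipschitz, $\R_0-\R(\ga_t)\le C|t|$. If $B\in C_c^\infty(\Omega,\RR^3)$ equals $x_1e_2$ on $\supp\chi$, then $\pr{B,\ga_t-\ga_0}=t\int_{\ga_0}\chi\,dx_2$. So \eqref{cond} gives $|t|^N\le C|t|$ for all small $t$.
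\end{proof}

\begin{proposition}\label{prop:test}
For all sufficiently small $\rho>0$, the field \eqref{Brho} belongs to $C_T^{0,1}$ and satisfies
\begin{equation}\label{norms}
\|B_\rho\|_{C^{0,1}}\le\frac C\rho,\qquad\int_\Omega|B_\rho|^2+|\curl B_\rho|^2\le\frac C{|\log\rho|}.
\end{equation}
Moreover,
\begin{equation}\label{calib}
\frac{\R_0}2|\ga|\le\pr{B_\rho,\ga}+C\rho^{-N}D(\ga)\quad\text{for all }\ga\in X.
\end{equation}
\end{proposition}

\begin{proof}
Write $d=\dist(\cdot,\ga_0)$ and $f=\log(d+\rho)/\log\rho$, so that $B_\rho=fB_0$. For small $\rho$ we have $f=1$ on $\ga_0$, and on $\overline\Omega$,
$$
|f|\le1,\qquad\mathrm{Lip}(f)\le\frac1{\rho|\log\rho|},\qquad|f|+|\nabla f|\le\frac C{|\log\rho|\,(d+\rho)}\quad\text{a.e.}
$$
In particular $B_\rho\in C_T^{0,1}$, and both $B_\rho$ and $B_0-B_\rho$ have $C^{0,1}$ norm at most $C/(\rho|\log\rho|)$. The set $\{d<s\}$ is covered by at most $1+|\ga_0|/s$ balls of radius $2s$, so $|\Omega\cap\{d<s\}|\le C\min(s^2,1)$. Therefore
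$$
\int_\Omega\frac{dx}{(d+\rho)^2}=2\int_0^\infty\frac{|\Omega\cap\{d<s\}|}{(s+\rho)^3}\,ds\le C|\log\rho|,
$$
and \eqref{norms} follows.

To prove \eqref{calib}, suppose first that $\|\ga-\ga_0\|_*\le\rho$. Taking $\rho\le\sigma$, we get $|\ga|\ge\sigma$ from \eqref{dichotomy}. Since $B_0-B_\rho$ vanishes on $\ga_0$,
$$
\pr{B_0-B_\rho,\ga}=\pr{B_0-B_\rho,\ga-\ga_0}\le\frac C{|\log\rho|}\le\frac{\R_0}2|\ga|
$$
when $\rho$ is small. Thus $\pr{B_\rho,\ga}\ge\frac{\R_0}2|\ga|-D(\ga)$. If instead $\|\ga-\ga_0\|_*>\rho$, then $|\ga|\le C\rho^{-N}D(\ga)$ by \eqref{deficit}, and \eqref{calib} holds because $|\pr{B_\rho,\ga}|\le\|B_0\|_\infty|\ga|$.
\end{proof}

\section{Bounded vorticity}\label{secbounded}

From here on we abbreviate
$$
L=\lep,\qquad\ell=\log\lep.
$$

\subsection{\texorpdfstring{$\ep$}{Epsilon}-level estimates}
The next statement concerns arbitrary configurations and involves neither the applied field nor the isoflux problem. Up to decomposing a polyhedral current into curves, it is contained in the case $m=n=2$ of \cite[Theorem 1.1]{Rom}. A proof is given in Appendix \ref{appendix}.

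\begin{theoremm}[Rom\'an]\label{thm:eps}
Given $C_1>0$, there are $\ep_0,C>0$ depending only on $C_1$ and $\Omega$ for which the following is true. If $\ep<\ep_0$ and $(u,A)\in H^1(\Omega,\C)\times H_{\curl}$ satisfies $F_\ep(u,A)\le C_1L^2$, then there are finitely many curves $\ga_i\in X$, $i\in I$, and a measurable set $S\subset\Omega$ with $|S|\le CL^{-6}$, such that
\begin{gather}
\int_Se_\ep(u,A)\ge\pi(L-C\ell)\sum_{i\in I}|\ga_i|-C,\label{lower}\\
\Big\|\mu(u,A)-2\pi\sum_{i\in I}\ga_i\Big\|_*\le CL^{-2}.\label{approx}
\end{gather}
\end{theoremm}

The energy outside $S$ will be used only through the following inequality.

\begin{lemma}\label{lem:CS}
Let $(u,A)\in H^1(\Omega,\C)\times H_{\curl}$ and $F=F_\ep(u,A)$. For every measurable $S\subset\Omega$ and every $B\in C_T^{0,1}$,
\begin{multline*}
|\pr{B,\mu(u,A)}|\le C\Big(\int_{\Omega\setminus S}e_\ep(u,A)\Big)^{\frac12}\Big(\int_\Omega|B|^2+|\curl B|^2\Big)^{\frac12}\\
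+C\|B\|_{C^{0,1}}\big(|S|^{\frac12}F^{\frac12}+\ep F\big),
\end{multline*}
with $C$ universal.
\end{lemma}

\begin{proof}
Since $|j(u,A)|\le|u||\nabla_Au|$ and $|u|\le1+\big|1-|u|^2\big|$, we have pointwise
$$
|j(u,A)|+|\curl A|\le Ce_\ep(u,A)^{\frac12}+C\ep\,e_\ep(u,A).
$$
Insert this in \eqref{ibp}, and apply the Cauchy--Schwarz inequality to the first term, separately on $\Omega\setminus S$ and on $S$.
\end{proof}

\subsection{Energy-splitting}
The following identity comes from \cite{Rom2}. We include the computation.

\begin{proposition}\label{prop:split}
If $(\bu,\bA)=(e^{ih_\ex\phi_0}u,\,h_\ex A_0+A)$ with $(u,A)\in H^1(\Omega,\C)\times H_{\curl}$, then
$$
GL_\ep(\bu,\bA)=h_\ex^2J_0+F_\ep(u,A)-h_\ex\pr{B_0,\mu(u,A)}+r_0,
$$
where $r_0=\frac12h_\ex^2\int_\Omega(|u|^2-1)|\curl B_0|^2$. In particular $|r_0|\le C\ep h_\ex^2F_\ep(u,A)^{1/2}$.
\end{proposition}

\begin{proof}
We have $|\nabla_\bA\bu|=|\nabla_Au-ih_\ex u\curl B_0|$. Expanding the squares yields
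\begin{multline*}
GL_\ep(\bu,\bA)=h_\ex^2J_0+F_\ep(u,A)+r_0-h_\ex\int_\Omega j(u,A)\cdot\curl B_0\\
+h_\ex\int_{\RR^3}\curl A\cdot(\curl A_0-H_{0,\ex}).
\end{multline*}
Apply this with $(1,tA)$ in place of $(u,A)$, noting that $j(1,tA)=-tA$. By minimality of the Meissner state, the term linear in $t$ vanishes. Hence the last term above equals $-h_\ex\int_\Omega A\cdot\curl B_0$, and we conclude by \eqref{ibp}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
We write $F=F_\ep(u,A)$ and $\mu=\mu(u,A)$. Constants may depend on $\Omega$, $B_0$, and $K$, and $\ep$ is small in terms of the same data.

\step{Step 1: Energy comparison.}
Since $h_\ex\le CL$, the hypothesis and Proposition \ref{prop:split} give
\begin{equation}\label{start}
F\le h_\ex\pr{B_0,\mu}+C\ep L^2F^{\frac12}.
\end{equation}
Lemma \ref{lem:CS} with $S=\varnothing$ bounds the right-hand side by $CLF^{1/2}+C\ep LF$. Hence $F\le CL^2$, and Theorem \ref{thm:eps} provides curves $(\ga_i)_{i\in I}$ and a set $S$. Let
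$$
M=\sum_{i\in I}|\ga_i|,\qquad D=\sum_{i\in I}D(\ga_i),\qquad\E=\int_{\Omega\setminus S}e_\ep(u,A).
$$
From \eqref{lower}, \eqref{approx}, and \eqref{start},
$$
\E+\pi(L-C\ell)M\le2\pi h_\ex(\R_0M-D)+C.
$$
By \eqref{deficit} we have $0\le D\le2\R_0M$, so that
$$
h_\ex(\R_0M-D)\le\Big(\frac L{2\R_0}+K\ell\Big)\Big(\R_0M-\frac D2\Big)\le\frac{LM}2+K\R_0\ell M-\frac{LD}{4\R_0}.
$$
The terms $\pi LM$ cancel, and what remains is
\begin{equation}\label{budget}
\E+LD\le C\ell\,(M+1).
\end{equation}

\step{Step 2: Bound on the total length.}
We apply Proposition \ref{prop:test} with $\rho=L^{-1/(2N)}$. Then $\rho^{-N}=L^{1/2}$ and $|\log\rho|=\ell/(2N)$, and $\|B_\rho\|_{C^{0,1}}\le CL^{1/2}$ by Lemma \ref{lem:N}. Summing \eqref{calib} over the curves and using \eqref{approx}, we obtain
$$
\pi\R_0M\le\pr{B_\rho,\mu}+CL^{-\frac32}+CL^{\frac12}D.
$$
On the other hand, Lemma \ref{lem:CS} and \eqref{norms}, with $|S|\le CL^{-6}$ and $F\le CL^2$, give
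$$
\pr{B_\rho,\mu}\le C\Big(\frac\E\ell\Big)^{\frac12}+CL^{-\frac32}.
$$
Inserting \eqref{budget} in these two inequalities, we find
$$
M\le C(M+1)^{\frac12}+C\ell L^{-\frac12}(M+1).
$$
Since $\ell L^{-1/2}\to0$, it follows that $M\le C$. Going back to \eqref{budget}, we get $D\le C\ell/L$.

\step{Step 3: Conclusion.}
Let $\ga_1,\dots,\ga_{N_0}$ be the curves of the family whose length is at least $\sigma$, and let $\tga$ be the sum of the others. Then $N_0\le M/\sigma\le C$, and item (4) is \eqref{approx}.

A curve $\ga$ shorter than $\sigma$ satisfies $\|\ga-\ga_0\|_*>\sigma$ by \eqref{dichotomy}, hence $|\ga|\le CD(\ga)$ by \eqref{deficit}. Thus $|\tga|\le CD\le C\ell/L$, which is item (3).

For $1\le i\le N_0$ we have $\R_0-\R(\ga_i)=D(\ga_i)/|\ga_i|\le C\ell/L$, which is item (1). Then \eqref{cond} gives $\|\ga_i-\ga_0\|_*\le C(\ell/L)^{1/N}$. Finally,
$$
\R_0\big(|\ga_i|-|\ga_0|\big)=D(\ga_i)+\pr{B_0,\ga_i-\ga_0},
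$$
and the right-hand side is $O((\ell/L)^{1/N})$ because $N\ge1$. This proves item (2).
\end{proof}

\appendix
\section{Proof of the \texorpdfstring{$\ep$}{epsilon}-level estimates}\label{appendix}

We prove Theorem \ref{thm:eps} in three stages. We first represent the vorticity by a level curve of $u$, chosen by averaging, as in Alberti, Baldo, and Orlandi \cite{AlbBalOrl}. We then straighten this curve in the cubes of a grid by minimal connections, and pass to their dual potentials. This is the strategy of \cite{Rom}, which builds on \cite{San}. Finally, where \cite{Rom} runs a ball construction on the level surfaces of the smoothed potentials, we freeze their gradients on a finer grid. It is then enough to slice by planes, as in \cite{JerSon}.

\subsection{Two classical results}
The first is the two-dimensional Jacobian estimate, in a slightly weakened form. We identify $\C$ with $\RR^2$.

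\begin{theoremm}[{\cite[Theorem 2.1]{JerSon}}]\label{thm:JS}
There is a universal constant $C$ such that, for any open $U\subset\RR^2$ of area at most $1$, any $w\in H^1(U,\C)$, any Lipschitz $\chi$ with compact support in $U$, any $\lambda\in(1,2]$, and any $\ep\in(0,1/e)$,
$$
\Big|\int_U\chi\det\nabla w\Big|\le\frac{\lambda\|\chi\|_\infty}{\lep}\int_Ue_\ep(w,0)+C\ep^{\frac{\lambda-1}{12\lambda}}\|\chi\|_{C^{0,1}}\Big(1+\int_Ue_\ep(w,0)\Big).
$$
\end{theoremm}

The second is Kantorovich duality for finitely many points.

\begin{lemma}[{\cite[Lemma 4.2]{BreCorLie}}]\label{lem:BCL}
Let $a_1,\dots,a_p,b_1,\dots,b_p$ be points of a metric space. The least total distance of a one-to-one pairing of the $a_k$ with the $b_k$ is equal to $\sum_k\big(\zeta(b_k)-\zeta(a_k)\big)$ for some $1$-Lipschitz function $\zeta$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:eps}}
\begin{proof}
Constants now depend only on $C_1$ and $\Omega$.

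\step{Step 1: Removing the gauge.}
In the Coulomb gauge of $\RR^3$ we have $\|A\|_{L^6}\le C\|\curl A\|_{L^2(\RR^3)}\le CL$. Both $e_\ep(u,A)$ and $\mu(u,A)$ depend continuously in $L^1(\Omega)$ on $u\in H^1(\Omega)$, so we may assume that $u\in C^\infty(\overline\Omega)$. From $\|1-|u|^2\|_{L^2}\le C\ep L$ we get $\|u\|_{L^4}\le C$. Hence $\|\nabla u\|_{L^2}\le CL$ and $\|u\|_{L^6}\le CL$. In particular $\int_\Omega e_\ep(u,0)\le CL^2$.

Since $j(u,A)+A=j(u,0)+(1-|u|^2)A$, formula \eqref{ibp} gives $\|\mu(u,A)-\mu(u,0)\|_*\le C\ep L^2$. By H\"older's inequality, for any measurable $S\subset\Omega$,
$$
\int_Se_\ep(u,0)-\int_Se_\ep(u,A)\le\int_S|\nabla u||A||u|\le CL^3|S|^{\frac16}.
$$
It therefore suffices to treat the case $A=0$, provided we obtain $|S|\le CL^{-18}$. We write $u=u_1+iu_2$, $j=(iu,\nabla u)$, and $\mu=\curl j=2\nabla u_1\times\nabla u_2$.

\step{Step 2: Choice of a level curve.}
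Fix a smooth $\eta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $y\in\C$ with $|y|<\frac18$, set
$$
v_y=u-y\,\eta(|u|),\qquad W_y=\frac{(iv_y,\nabla v_y)}{|v_y|^2}.
$$
The zero set of $v_y$ is $T_y=u^{-1}(y)$, and $v_y=u-y$ near it. Where $|u|\ge\frac12$, we have $W_y=j/|u|^2$, so $|W_y-j|\le2\big|1-|u|^2\big||\nabla u|$. Where $|u|<\frac12$, we have $|W_y-j|\le C|\nabla u|/|u-y|$, whose integral in $y$ is at most $C|\nabla u|$. Thus
$$
\int_{|y|<\frac18}\|W_y-j\|_{L^1(\Omega)}\,dy\le C\int_\Omega\big|1-|u|^2\big||\nabla u|\le C\ep L^2.
$$
Also, by the coarea formula, $\int|T_y|\,dy=\int_\Omega|\nabla u_1\times\nabla u_2|\le CL^2$. By Sard's theorem we may thus fix a regular value $y$ of $u$ and of $u|_{\partial\Omega}$ such that $\|W_y-j\|_{L^1}\le C\ep L^2$ and $|T_y|\le CL^2$.

The set $T=T_y$ is a finite union of disjoint smooth loops and arcs with ends on $\partial\Omega$. We orient it by $\nabla u_1\times\nabla u_2$. Away from $T$, the field $W_y$ is the gradient of the phase of $v_y$, which increases by $2\pi$ around $T$. Stokes' formula outside a shrinking tube around $T$ gives $\int_\Omega W_y\cdot\curl B=2\pi\pr{B,T}$ for $B\in C_T^{0,1}$. Hence
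\begin{equation}\label{level}
|T|\le CL^2,\qquad\|\mu-2\pi T\|_*\le C\ep L^2.
\end{equation}

\step{Step 3: Construction of the curves.}
Let $\de=1/\lceil L^{10}\rceil$. Tile $\RR^3$ by large cubes $Q$ of side $\de$, and divide each of them into small cubes $q$ of side $\de^3$. Let $\Sigma$ be the set of points within distance $\de^4$ of a face of a small cube, and let $n$ be the number of points of $T$ on the faces of the large cubes. On average over the translations of the grid, $n$ is at most $3|T|/\de$ and the length of $T\cap\Sigma$ is at most $6\de|T|$. We fix a translation for which
\begin{equation}\label{grid}
n\le CL^2/\de,\qquad|T\cap\Sigma|\le C\de L^2.
\end{equation}
Cut $T$ at these $n$ points, and write $T=\sum_QT^Q$, where $T^Q$ consists of the pieces lying in $Q$. It is made of loops and of arcs going from points $a_k^Q$ to points $b_k^Q$. Each endpoint is a cut point or lies on $\partial\Omega$. We call $Q$ active if one of these endpoints lies in $\Omega$, and we let $S$ be the part of $\Omega$ covered by the active cubes. There are at most $2n$ of them, so $|S|\le CL^2\de^2\le CL^{-18}$.

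Set $d(x)=\dist(x,\RR^3\setminus\Omega)$ and
$$
d_\Omega(x,x')=\min\big(|x-x'|,\,d(x)+d(x')\big).
$$
This is a distance on $\RR^3$ with $\RR^3\setminus\Omega$ collapsed to a point. Pair the $a_k^Q$ with the $b_k^Q$ so as to minimize the total $d_\Omega$-distance, and call the minimum $m_Q$. Then $m_Q\le|T^Q|$, and $m_Q=0$ if $Q$ is not active.

If a pair $(a,b)$ satisfies $|a-b|\le d(a)+d(b)$, we join it by the segment $[a,b]$, which then lies in $\overline\Omega$. Otherwise we use a shortest segment from $a$ to $\partial\Omega$ and a shortest segment from $\partial\Omega$ to $b$. Let $P^Q$ be the sum of these oriented segments, whose lengths add up to $m_Q$.

The current $Z=T^Q-P^Q$ has mass at most $2|T^Q|$, its boundary lies on $\partial\Omega$, and it is supported in the closed ball of radius $3\de$ concentric with $Q$. We claim that
\begin{equation}\label{cycle}
\|T^Q-P^Q\|_*\le C\de|T^Q|.
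\end{equation}
Let $B\in C_T^{0,1}$ have norm at most $1$. If the ball misses $\partial\Omega$, then $Z$ vanishes on constant fields, and we subtract from $B$ its value at a point of $\supp Z$. Otherwise, pick $x_0\in\partial\Omega$ in the ball and subtract $(B\cdot\vec\nu)(x_0)\nabla\theta$, where $\theta$ is a fixed smooth function with $\theta=0$ and $\nabla\theta=\vec\nu$ on $\partial\Omega$. This field agrees with $B$ at $x_0$, and $\pr{\nabla\theta,Z}=0$. In both cases the remainder is $O(\de)$ on $\supp Z$, which proves \eqref{cycle}.

After subdividing segments and canceling opposite ones, $\sum_QP^Q$ is a finite oriented graph with integer multiplicities, embedded in $\overline\Omega$. At each vertex in $\Omega$, as many edges enter as leave. By following edges, we split it into finitely many simple loops and simple arcs with ends on $\partial\Omega$. These are the curves $\ga_i\in X$. They satisfy
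$$
M:=\sum_i|\ga_i|\le\sum_Qm_Q,
$$
and \eqref{approx} follows from \eqref{level} and \eqref{cycle}, since $\de|T|\le CL^{-8}$.

\step{Step 4: A field which measures the length.}
By Lemma \ref{lem:BCL}, $m_Q=\sum_k\big(\zeta_Q(b_k^Q)-\zeta_Q(a_k^Q)\big)$ for a function $\zeta_Q$ which is $1$-Lipschitz on $\RR^3$ and, after adding a constant, vanishes outside $\Omega$. We take $\zeta_Q=0$ if $Q$ is not active. Let $\psi_Q$ be the convolution of $\operatorname{sign}(\zeta_Q)(|\zeta_Q|-2\de^2)_+$ with a standard mollifier of radius $\de^2$. Then
$$
|\psi_Q-\zeta_Q|\le3\de^2,\qquad|\nabla\psi_Q|\le1,\qquad|\nabla^2\psi_Q|\le C\de^{-2},\qquad\psi_Q=0\ \text{ on }\{d\le\de^2\}.
$$
For a small cube $q\subset Q$, let $\tau_q$ be the value of $\nabla\psi_Q$ at its center. If $\tau_q\ne0$, then $Q$ is active and the center of $q$ is at distance at least $\de^2$ from $\RR^3\setminus\Omega$, so $q\subset S$. Choose a smooth $\chi_q$ with values in $[0,1]$, supported in the interior of $q$, equal to $1$ on $q\setminus\Sigma$, and with $|\nabla\chi_q|\le C\de^{-4}$. We define
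$$
B=\sum_q\chi_q\tau_q\in C_c^\infty(\Omega,\RR^3),\qquad\text{so that}\quad\|B\|_{C^{0,1}}\le C\de^{-4}.
$$
The difference $|B-\nabla\psi_Q|$ is at most $C\de$ on $Q\setminus\Sigma$, and at most $2$ on $Q$. Moreover $\psi_Q=\zeta_Q=0$ on $\partial\Omega$. Using \eqref{grid} and then \eqref{level}, we find
\begin{equation}\label{length}
M\le\sum_Q\pr{\nabla\psi_Q,T^Q}+C\de^2n\le\pr{B,T}+C\de L^2\le\frac1{2\pi}\pr{B,\mu}+CL^{-8}.
\end{equation}

\step{Step 5: Lower bound for the energy.}
Suppose that $\tau_q\ne0$. On each plane orthogonal to $\tau_q$, suitably oriented, $\tau_q\cdot\mu$ is $2|\tau_q|\le2$ times the Jacobian determinant of the restriction of $u$. We apply Theorem \ref{thm:JS} on the sections of $q$ by these planes, with $\chi=\chi_q$, and integrate over the sections. Summing over the at most $C\de^{-9}$ cubes concerned gives
$$
\pr{B,\mu}\le\frac{2\lambda}L\int_Se_\ep(u,0)+C\ep^{\frac{\lambda-1}{24}}\de^{-4}\big(\de^{-9}+L^2\big).
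$$
Take $\lambda=1+\kappa\ell/L$ with $\kappa=24\cdot131$, which lies in $(1,2]$ for small $\ep$. Then $\ep^{(\lambda-1)/24}=L^{-131}$, so the last term is at most $C/L$. Together with \eqref{length}, this yields
$$
\int_Se_\ep(u,0)\ge\frac{\pi LM}\lambda-C\ge\pi(L-\kappa\ell)M-C,
$$
which is \eqref{lower}.
\end{proof}

\end{document}
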